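\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round,authoryear]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}

\title{Dynamic Contests with Noisy Performance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer uses a fixed prize to elicit effort from $n$ identical contestants whose outputs are Brownian motions with hidden drift. We find the optimal contest among all rules for stopping, eliminating and recalling contestants, dividing the prize, and giving public or private feedback about rivals. Only the current leader works, the others wait to be recalled, and the leader wins when his score reaches a threshold determined by one scalar differential equation. No optimal contest has two contestants working at once. With binary effort the solution is in closed form, and the contestants' total rent stays bounded as the prize grows. Any contest that keeps everyone working until the end loses an unbounded amount.
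\end{abstract}

\section{Introduction}

Promotions, procurement awards and research prizes are rarely decided by a single measurement. Candidates build records over time, and those records reflect luck as well as effort. As the evidence accumulates, the organizer decides who stays in the running, what each candidate is told, and when to name a winner. How should she make these decisions if the prize is fixed and her aim is to elicit effort?

When performance is effort plus noise, as in \citet{LR}, this question has been studied mainly within particular formats, such as the tug-of-war and the contest with a deadline. The unrestricted design problem has been solved when performance is a single all-or-nothing success \citep{EGKR}. To our knowledge it has remained open for noisy cumulative performance, even with two contestants. The difficulty is that all incentives draw on one prize. With public feedback the designer faces a degenerate control problem in $n$ promised utilities, and with private feedback even that formulation is unavailable.

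This paper solves the problem for any number of identical contestants and a broad class of convex effort costs. Outputs are independent Brownian motions, and each contestant sees his own. There is no discounting and no exogenous deadline.

The first main result identifies an optimal contest. Each contestant has a score that depends only on his own record. The one with the highest score works, while the others rest with their scores frozen. If the leader falls back to their level, they are in contention again. If he reaches a threshold, he wins. A scalar differential equation gives both the threshold and the designer's payoff. The contest is fully public, yet no policy of secrecy about rivals improves on it.

The second result shows that this form is necessary. In every optimal contest, at almost every instant, nobody works except a strict leader. The designer is allowed to have contestants work side by side, but doing so is always strictly costly.

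The third result measures the cost of noise. Suppose effort is binary with flow cost $c$, output has volatility $\sigma$, and a prize $M$ must be awarded. The winner is then the first to lead by $\Delta$ units of output, where
\[
M=c\Delta+\frac{c\sigma^2}{2(n-1)}\bigl(1-e^{-2\Delta/\sigma^2}\bigr).
\]
The part of the prize that is not converted into effort is less than $\frac{n}{n-1}\,c\sigma^2/2$, however large $M$ is. If everyone works until the end, it is at least of order $\log M$.

\paragraph{Related Literature}
The paper bears on three questions: which contest is best, why contestants should take turns, and how to solve a dynamic agency problem with several agents.

On the first, the closest work is \citet{MS}. Building on \citet{HV}, they study a noisy two-player tug-of-war and optimize its prize and scoring rule. Both players always work in their equilibrium. \citet{Ryvkin} solves a two-player contest with a deadline. We impose no format and allow any number of players. \citet{EGKR} and \citet{EGR} design prizes and feedback when effort produces a random success. \citet{DFLW} characterize when a sequence of battles can dissipate almost all of the prize, and show that a tug-of-war cannot. Their battles are exogenous head-to-head encounters and their characterization is asymptotic, whereas we obtain the exact optimum for each prize.

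On the second, \citet{Durandard} shows that an index contest is optimal when a firm delegates one task in order to select a worker for promotion. In his model the scarcity of the task makes workers take turns, and effort moves a productive type. Here there are no types and no limit on how many can work. Turn-taking arises from hidden effort alone.

On the third, we use the incentive condition of \citet{Sannikov} and price it with a likelihood-ratio multiplier, as in \citet{Holmstrom}. \citet{CKLT} price continuation rent in this way under a payment cap, for one agent and one review. Our Lemma~\ref{lem:single} does so at every instant. Treating accumulated multipliers as Pareto weights is the method of \citet{MM} and \citet{Mele}. The resulting bound is a problem of costly learning about $n$ alternatives. With a constant learning cost it would be the search model of \citet{KSV}, in which the best alternative is sampled until it reaches a threshold. We verify the solution for every $n$ and every increasing cost that our agency problem generates. The verification also uses separately concave functions \citep{AH} and the representation of sampling costs by a convex potential \citep{MorrisStrack}.

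\paragraph{Organization}
Section~\ref{sec:env} describes the model. Section~\ref{sec:single} bounds what can be obtained from one contestant. Section~\ref{sec:opt} derives the optimal contest, and Section~\ref{sec:rent} computes its rents. Section~\ref{sec:ext} approximates it with finitely many changes of leader. Section~\ref{sec:con} concludes. Proofs are in the Appendix.

\section{Environment}\label{sec:env}

A designer (she) has a prize $M>0$ and faces $n\ge2$ contestants (each he). All are risk neutral and do not discount. Contestant $i$ privately chooses effort $a^i_t\in A$, and the designer observes his output
\[
dX^i_t=a^i_t\,dt+\sigma\,dB^i_t ,
\]
where $\sigma>0$ and $B^1,\dots,B^n$ are independent Brownian motions. Effort $a$ has flow cost $c(a)$ to the contestant and flow value $g(a)$ to the designer. Write $A_+=A\setminus\{0\}$, and define the marginal cost
\[
\beta(a)=\sup_{a'\in A,\ a'<a}\frac{c(a)-c(a')}{a-a'}\quad(a\in A_+),\qquad \beta(0)=0 .
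\]

\begin{assumption}[Technology]\label{as:tech}
The set $A\subset[0,\infty)$ is compact and contains $0$. The cost $c$ extends to a convex, strictly increasing, Lipschitz function on $[0,\max A]$. The benefit $g$ is bounded and upper semicontinuous on $A_+$, and $c(0)=g(0)=0$. Moreover,
\[
\bar z\equiv\sup_{A_+}g/c\in(0,\infty),\qquad \sup_{A_+}c/\beta^2<\infty,
\]
and either $\inf_{A_+}\beta>0$ or $g\le-f$ on $A_+\cap(0,f)$ for some $f>0$.
\end{assumption}

The leading case is \emph{binary effort}: $A=\{0,1\}$, $c(1)=c$ and $g(a)=a$, so that the designer values total effort. The assumption also covers $g(a)=a$ with any larger finite effort set, or with an interval and $c'(0)>0$. It covers quadratic costs if the designer bears a flow expense for each active contestant.

A \emph{contest} consists of the following objects.
\begin{enumerate}[(i)]
\item A probability space with a filtration $(\F_t)$ in which $B$ is an $n$-dimensional Brownian motion, and a subfiltration $(\F^i_t)$ describing the information of each contestant. All filtrations satisfy the usual conditions.
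\item Recommended efforts $a^i$, and an almost surely finite stopping time $\tau$ from which all recommendations are zero.
\item $\F_\tau$-measurable awards $\xi_i\ge0$ with $\sum_i\xi_i\le M$.
\end{enumerate}

\begin{assumption}[Own performance is observed]\label{as:info}
The processes $X^i$ and $a^i$ are progressively measurable for $(\F^i_t)$.
\end{assumption}

Nothing else is required of $(\F^i_t)$. The definition therefore allows randomization, private messages, and any degree of secrecy about rivals.

The measure $\Prb$ describes obedient play. As usual, a deviation changes the law of the history. If contestant $i$ uses an $A$-valued, $(\F^i_t)$-progressive effort $e$, the law on $\F_T$ has density $\Lambda_T$, the stochastic exponential of $\sigma^{-1}\int(e-a^i)\,dB^i$. His payoff is
\begin{equation}\label{eq:payoff}
\lim_{T\to\infty}\E\Bigl[\Lambda_T\Bigl(\xi_i\ind_{\{\tau\le T\}}-\int_0^Tc(e_t)\,dt\Bigr)\Bigr].
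\end{equation}
The limit exists in $[-\infty,M]$, because the expected award and the expected cost both increase with $T$. The contest is \emph{incentive compatible} if $e=a^i$ maximizes \eqref{eq:payoff} for every $i$.

The designer commits to an incentive-compatible contest to maximize
\[
\Pi=\E\Bigl[\sum_i\int_0^\tau g(a^i_t)\,dt+R\Bigl(M-\sum_i\xi_i\Bigr)\Bigr].
\]
Here $R$ is her value for each unit of the prize that she keeps. We also allow $R=-\infty$, meaning that the whole prize must be awarded and the last term is absent. We take $R<\bar z$. Otherwise she would simply keep the prize, since no contestant incurs more expected cost than his expected award.

\section{Incentives for a single contestant}\label{sec:single}

We first isolate one contestant, leaving the rest of the contest arbitrary.

\subsection{Scores}

For $z<\bar z$ define
\begin{equation}\label{eq:D}
D(z)=\sup_{a\in A_+}\frac{2\,[g(a)-z\,c(a)]}{\sigma^2\beta(a)^2},\qquad \psi(z)=\frac1{D(z)} .
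\end{equation}
The bracket is the flow surplus when the contestant's utility has weight $z$. The denominator is the least variance of continuation utility that induces effort $a$.

\begin{lemma}\label{lem:D}
The function $D$ is positive, convex, Lipschitz and strictly decreasing, and $D(z)\le C(\bar z-z)$ for some constant $C$. The supremum in \eqref{eq:D} is attained at a Borel function $\alpha(z)$ that is locally bounded away from zero.
\end{lemma}

Thus $\psi$ is continuous and strictly increasing, and its integral diverges at both $-\infty$ and $\bar z$. In any contest, define the \emph{score} of contestant $i$ by
\begin{equation}\label{eq:score}
d\mu^i_t=\beta(a^i_t)\,D(\mu^i_t)\,\bigl(dX^i_t-a^i_t\,dt\bigr),\qquad\mu^i_0=0 .
\end{equation}
By Lemma~\ref{lem:D} this equation has a unique solution, a square-integrable martingale on bounded time intervals that stays below $\bar z$. The score rises when output exceeds expectations and is frozen while the contestant rests.

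\subsection{A bound on the value of effort}

\begin{lemma}\label{lem:single}
In every incentive-compatible contest with $\Pi>-\infty$, and for every $i$,
\begin{equation}\label{eq:single}
\E\int_0^\tau g(a^i_t)\,dt\ \le\ \E\bigl[\xi_i\,\mu^i_\tau\bigr]-\frac12\,\E\int_0^\tau\psi(\mu^i_t)\,d\langle\mu^i\rangle_t .
\end{equation}
Equality requires that, almost everywhere, $a^i_t$ is zero or attains the supremum defining $D(\mu^i_t)$.
\end{lemma}

The score acts as the shadow value of rewarding the contestant, and moving it costs $\psi/2$ per unit of variance. The contestant can compute his score from his own record. This is why the bound holds whatever he is told about his rivals.

\section{The optimal contest}\label{sec:opt}

\subsection{The leader contest}

The winning threshold $b(z)$ solves
\begin{equation}\label{eq:ode}
b'(z)=\frac{(n-1)\,w(z)}{[b(z)-z]\,\psi(b(z))},\qquad w(z)=M-\int_z^{b(z)}\psi(y)\,dy .
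\end{equation}
For finite $R$ it starts from a point $(\ell,b(\ell))$ satisfying
\begin{equation}\label{eq:init}
\int_\ell^{b(\ell)}\psi(y)\,dy=M,\qquad\int_\ell^{b(\ell)}y\,\psi(y)\,dy=MR .
\end{equation}

\begin{lemma}\label{lem:ode}
For finite $R$, \eqref{eq:init} has a unique solution, with $\ell<R<b(\ell)$, and \eqref{eq:ode} has a unique solution on $[\ell,\bar z)$. As $R\downarrow-\infty$ these solutions decrease to a solution on $(-\infty,\bar z)$, which we use, with $\ell=-\infty$, when $R=-\infty$. In all cases $b$ is increasing, $z<b(z)<\bar z$, and $0<w(z)<M$ for $z>\ell$.
\end{lemma}

Suppose $\ell<0$, as is true whenever $R\le0$. The \emph{leader contest} makes all information public and runs as follows.
\begin{enumerate}[(i)]
\item The contestant with the highest score exerts effort $\alpha(\mu^i_t)$. The others rest. Their scores all equal a nonincreasing \emph{floor} $m_t$.
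\item Ties at the floor are broken symmetrically: each excursion above the floor is equally likely to belong to any contestant.
\item The leader receives the whole prize when his score reaches $b(m_t)$. If the floor reaches $\ell$ first, the contest ends with no award.
\end{enumerate}
Appendix~\ref{app:attain} constructs this contest formally.

\begin{proposition}\label{prop:main}
If $\ell<0$, the leader contest is incentive compatible and is optimal among all incentive-compatible contests. Each contestant obtains $w(0)$, and the designer obtains
\[
\Pi^*=\int_0^{b(0)}y\,\psi(y)\,dy .
\]
If $\ell\ge0$, it is optimal to hold no contest.
\end{proposition}

The contestants' continuation values explain how the contest works. When the floor is $m$ and the leader's score is $z$, they are
\begin{equation}\label{eq:values}
W_{\rm leader}=w(m)+\int_m^z\psi(y)\,dy,\qquad W_{\rm follower}=w(m)\,\frac{b(m)-z}{b(m)-m}.
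\end{equation}
The leader's value responds to his output just enough to make him work. A follower's value is the rent $w(m)$ times the probability that the leader falls back. Followers are therefore cheap to retain while the leader does well, and they are still available if he does badly.

\subsection{Deriving the upper bound}

Write $x_{(1)}\ge x_{(2)}$ for the two largest coordinates of a vector $x$. Summing \eqref{eq:single} and using $\sum_i\xi_i\le M$ gives
\begin{equation}\label{eq:relaxed}
\Pi\ \le\ \E\Bigl[M\max\{R,\mu_{(1),\tau}\}-\frac12\sum_i\int_0^\tau\psi(\mu^i_t)\,d\langle\mu^i\rangle_t\Bigr].
\end{equation}
No incentive constraint appears on the right. It is the payoff from moving $n$ orthogonal martingales at a cost and then choosing the largest. The next lemma bounds this payoff from every configuration of scores, including those that the leader contest never visits. Put
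\[
U(z)=Mz+\int_z^{b(z)}(y-z)\,\psi(y)\,dy .
\]

\begin{lemma}\label{lem:V}
There are continuous functions $V$ and $b^*$ on $(-\infty,\bar z)^n$ with the following properties.
\begin{enumerate}[(i)]
\item $V(z,\dots,z)=U(z\vee\ell)$ and $b^*(x)>x_{(2)}\vee R$. If all coordinates but the largest equal $m\ge\ell$, then $b^*(x)=b(m)$.
\item $V(x)\ge M\max\{R,x_{(1)}\}$, with equality exactly when $x_{(1)}\ge b^*(x)$ or $x_{(1)}\le\ell$.
\item As a function of $x_j$ alone, $V$ has a locally Lipschitz derivative with values in $[0,M]$, and $\partial_j^2V\le\psi(x_j)$ almost everywhere.
\item Every point outside $E_j=\{x:x_j=x_{(1)},\ \ell\le x_j\le b^*(x)\}$ has a neighborhood on which $\partial_j^2V\le\psi(x_j)-\eta$ for some $\eta>0$.
\end{enumerate}
\end{lemma}

By (iii), moving a score never raises the expectation of $V$ by more than it costs. By (ii), the right side of \eqref{eq:relaxed} is then at most $V(0,\dots,0)$, which is $\Pi^*$ when $\ell<0$. The main work is to prove (iii) for followers, and that step uses the monotonicity of $\psi$.

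\subsection{On the form of optimal contests}

The strict inequality in part (iv) restricts every contest that attains the bound.

\begin{proposition}\label{prop:nec}
Every optimal contest has the following properties almost surely.
\begin{enumerate}[(i)]
\item At almost every time at most one contestant works. His score is strictly the highest and lies in $[\ell,b^*(\mu_t)]$, and his effort attains the supremum in \eqref{eq:D} at that score.
\item At the end, either the leader's score is at least $b^*(\mu_\tau)$ and he receives the whole prize, or all scores are at most $\ell$ and nothing is awarded.
\end{enumerate}
\end{proposition}

In particular, a race, tug-of-war or elimination tournament in which two contestants work at the same time is strictly suboptimal in this environment, whatever its scoring and feedback rules.

\section{The size of contestants' rents}\label{sec:rent}

\subsection{A closed form}

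With binary effort, $D(z)=(\bar z-z)/\kappa$, where $\bar z=1/c$ and $\kappa=c\sigma^2/2$. The function $D$ is also linear for $A=[0,\bar a]$, $c(a)=a^2/2$ and $g(a)=a-f$ on $A_+$, where $0<2f\le\bar a$. In that case $\alpha\equiv2f$, $\bar z=1/(2f)$ and $\kappa=\sigma^2$.

\begin{proposition}\label{prop:closed}
Suppose $D(z)=(\bar z-z)/\kappa$ and the prize must be awarded. Then $w$ is constant, equal to the unique root $w^*\in(0,M)$ of
\begin{equation}\label{eq:wstar}
(n-1)\,w^*=\kappa\bigl(1-e^{-(M-w^*)/\kappa}\bigr),
\end{equation}
and $\Pi^*=\bar z\,(M-nw^*)$. With binary effort, the leader is the contestant with the largest output while active, $Q^i_t=\int_0^ta^i_s\,dX^i_s$, and he wins when his lead reaches $\Delta=(M-w^*)/c$.
\end{proposition}

Total rent $nw^*$ is less than $\kappa n/(n-1)$ and converges to that number as $M\to\infty$. For a large prize, an unlimited pool of contestants saves only half the rent conceded to two. For example, with binary effort, $c=\sigma=1$ and $M=10$, expected total effort is about $9$ with two contestants, $9.25$ with three, and $9.5$ in the limit. Observable effort would yield $10$.

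\subsection{How costly is simultaneous competition?}

\begin{proposition}\label{prop:log}
Let effort be binary. Consider any incentive-compatible contest in which every contestant works until $\tau$, and let $S=M-cn\,\E\tau$ be the part of the prize not converted into effort. Then
\[
4(n+1)\,S\,e^{16S/(c\sigma^2)}\ \ge\ M .
\]
Hence $S\ge(1-o(1))\,\frac{c\sigma^2}{16}\log M$ as $M\to\infty$ with $n$ fixed.
\end{proposition}

The corresponding loss in the leader contest of Proposition~\ref{prop:closed} is less than $c\sigma^2$. The advantage of the optimal contest over all such formats therefore grows without bound.

\section{Extension: finitely many handovers}\label{sec:ext}

In the leader contest the lead changes infinitely often near a tie. A small head start removes this feature at little cost. Let effort be binary, put $\gamma=2/\sigma^2$, fix $0<\varepsilon<M/c$, and let $\Delta_\varepsilon>\varepsilon$ solve
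\begin{equation}\label{eq:eps}
M=c\Delta_\varepsilon+\frac{c\varepsilon}{n-1}\cdot\frac{e^{-\gamma\varepsilon}-e^{-\gamma\Delta_\varepsilon}}{1-e^{-\gamma\varepsilon}} .
\end{equation}
One contestant is made the incumbent and given a balance of $\varepsilon$. Only he works, and his output is added to the balance. If it reaches $\Delta_\varepsilon$, he wins the prize. If it reaches zero, one of the other $n-1$ contestants is drawn uniformly to be the incumbent, with a balance of $\varepsilon$.

\begin{proposition}\label{prop:eps}
This contest is incentive compatible and almost surely ends after finitely many handovers. As $\varepsilon\downarrow0$, its expected total effort converges to the optimum in Proposition~\ref{prop:closed}.
\end{proposition}

\section{Conclusion}\label{sec:con}

When performance is noisy and the prize is fixed, the best contest has the leader work alone and keeps his rivals in reserve. One differential equation determines when he wins, and concealing rivals' performance has no value.

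Three departures from the model lie outside these results. Discounting or a deadline would give the designer a reason to have contestants work in parallel. If contestants could not see their own output, the scores would not be measurable for them, and Lemma~\ref{lem:single} would not apply. With unequal contestants that lemma still holds for each of them, but our construction of $V$ uses symmetry.

\begin{thebibliography}{99}
\bibitem[Aumann and Hart(1986)]{AH} Aumann, R.~J. and S.~Hart (1986). Bi-convexity and bi-martingales. \emph{Israel Journal of Mathematics} 54.
\bibitem[Barlow et~al.(1989)]{BPY} Barlow, M., J.~Pitman, and M.~Yor (1989). On Walsh's Brownian motions. \emph{S\'eminaire de Probabilit\'es} XXIII.
\bibitem[Cetemen et~al.(2026)]{CKLT} Cetemen, D., Y.~Kim, F.~Li, and C.~R. Taylor (2026). Midterm review. arXiv preprint.
\bibitem[Deng et~al.(2026)]{DFLW} Deng, S., Q.~Fu, J.~Li, and Z.~Wu (2026). On rent dissipation in dynamic multi-battle contests. arXiv:2604.20192.
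\bibitem[Durandard(2023)]{Durandard} Durandard, T. (2023). Dynamic delegation in promotion contests. arXiv:2308.05668.
\bibitem[Ely et~al.(2023)]{EGKR} Ely, J.~C., G.~Georgiadis, S.~Khorasani, and L.~Rayo (2023). Optimal feedback in contests. \emph{Review of Economic Studies} 90.
\bibitem[Ely et~al.(2026)]{EGR} Ely, J.~C., G.~Georgiadis, and L.~Rayo (2026). Prizes and feedback in dynamic contests. Working paper, Northwestern University.
\bibitem[Harris and Vickers(1987)]{HV} Harris, C. and J.~Vickers (1987). Racing with uncertainty. \emph{Review of Economic Studies} 54.
\bibitem[Holmstr\"om(1979)]{Holmstrom} Holmstr\"om, B. (1979). Moral hazard and observability. \emph{Bell Journal of Economics} 10.
\bibitem[Ke et~al.(2016)]{KSV} Ke, T.~T., Z.-J.~M. Shen, and J.~M. Villas-Boas (2016). Search for information on multiple products. \emph{Management Science} 62.
\bibitem[Mandelbaum(1987)]{Mandelbaum} Mandelbaum, A. (1987). Continuous multi-armed bandits and multiparameter processes. \emph{Annals of Probability} 15.
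\bibitem[Marcet and Marimon(2019)]{MM} Marcet, A. and R.~Marimon (2019). Recursive contracts. \emph{Econometrica} 87.
\bibitem[Mele(2014)]{Mele} Mele, A. (2014). Repeated moral hazard and recursive Lagrangeans. \emph{Journal of Economic Dynamics and Control} 42.
\bibitem[Morris and Strack(2019)]{MorrisStrack} Morris, S. and P.~Strack (2019). The Wald problem and the relation of sequential sampling and ex-ante information costs. Working paper.
\bibitem[Moscarini and Smith(2007)]{MS} Moscarini, G. and L.~Smith (2007). Optimal dynamic contests. Society for Economic Dynamics Meeting Paper 249.
\bibitem[Ryvkin(2022)]{Ryvkin} Ryvkin, D. (2022). To fight or to give up? Dynamic contests with a deadline. \emph{Management Science} 68.
\bibitem[Sannikov(2008)]{Sannikov} Sannikov, Y. (2008). A continuous-time version of the principal--agent problem. \emph{Review of Economic Studies} 75.
\end{thebibliography}

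\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\part*{Appendix}

\section{Proofs for Section~\ref{sec:single}}

Convexity of $c$ makes $\beta$ nondecreasing, positive on $A_+$, and a subgradient:
\begin{equation}\label{eq:subgrad}
c(e)\ge c(a)+\beta(a)(e-a)\qquad(a,e\in A).
\end{equation}
It is bounded because $c$ is Lipschitz. It is lower semicontinuous, being the supremum over $a'$ of the lower semicontinuous functions $a\mapsto\ind_{\{a>a'\}}[c(a)-c(a')]/(a-a')$.

\begin{proof}[Proof of Lemma~\ref{lem:D}]
Let $d(z,a)$ be the ratio in \eqref{eq:D} and $C=2\sigma^{-2}\sup c/\beta^2$. Each $d(\cdot,a)$ is affine with slope in $[-C,0)$, and $d(z,a)\le C(\bar z-z)$. For $z<\bar z$, some $a$ has $d(z,a)>0$. So $D$ is positive, convex and Lipschitz, and obeys the stated bound.

Fix a compact set of $z$. By the last condition of Assumption~\ref{as:tech}, the positive part $d^+(z,a)$ is uniformly small when $a$ is small. Hence the supremum may be taken over one compact subset of $A_+$. There $d^+$ is jointly upper semicontinuous, so maximizers exist and their graph is closed. The largest maximizer $\alpha(z)$ is upper semicontinuous, hence Borel. Finally, $z'<z$ gives $D(z')\ge d(z',\alpha(z))>D(z)$.
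\end{proof}

Since $D\ge d(\cdot,\alpha(z))$ with equality at $z$, outside a countable set of $z$ we have
\begin{equation}\label{eq:envelope}
D'(z)=-\frac{2c(\alpha(z))}{\sigma^2\beta(\alpha(z))^2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
We drop the index $i$ from processes and awards and work in $(\F^i_t)$. By Assumption~\ref{as:info}, $B$ is a Brownian motion in this filtration and $\mu$ is adapted to it. Never working yields at least zero, so $\E\int_0^\infty c(a_t)\,dt\le M$. Let
\[
G_t=\E\Bigl[\xi-\int_0^\infty c(a_s)\,ds\Bigm|\F^i_t\Bigr],\qquad W_t=G_t+\int_0^tc(a_s)\,ds .
\]
Clearly $W_t\le M$. Also $W_t\ge0$, since otherwise quitting for good on $\{W_t<0\}$ would be profitable. Thus $G$ is a martingale that is bounded on bounded intervals. By the Kunita--Watanabe decomposition, $d\langle G,B\rangle_t=\sigma Z_t\,dt$ for a predictable $Z$ with $\E\int_0^TZ_t^2\,dt<\infty$ for all $T$.

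\emph{Incentives.} A deviation $e$ that agrees with $a$ after $T$ yields $\E[\Lambda_T(W_T-\int_0^Tc(e_t)\,dt)]$. Both $\Lambda$ and $G$ are square-integrable martingales on $[0,T]$, so $\E[\Lambda_TG_T]=\E G_0+\E\langle\Lambda,G\rangle_T$. The gain from deviating is therefore
\[
\E\int_0^T\Lambda_t\bigl[Z_t(e_t-a_t)+c(a_t)-c(e_t)\bigr]dt .
\]
Fix $a'\in A$. On $[0,T]$ let $e_t=a'$ when this makes the bracket positive, and $e_t=a_t$ otherwise. Incentive compatibility forces the first case to be null. Using a countable dense set of $a'$, we obtain $Z_t\ge\beta(a_t)$ almost everywhere on $\{a_t>0\}$.

\emph{Pricing.} Write $v_t=\sigma^2\beta(a_t)^2D(\mu_t)$, so that $\psi(\mu_t)\,d\langle\mu\rangle_t=v_t\,dt$. Then
\[
\E[\mu_TW_T]-\E\int_0^T\mu_tc(a_t)\,dt=\E[\mu_TG_T]=\E\int_0^T\sigma^2\beta(a_t)D(\mu_t)Z_t\,dt\ \ge\ \E\int_0^Tv_t\,dt .
\]
By \eqref{eq:D}, $\varsigma_t\equiv\mu_tc(a_t)+v_t/2-g(a_t)$ is nonnegative. Hence
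\[
\E\int_0^Tg(a_t)\,dt+\frac12\,\E\int_0^Tv_t\,dt+\E\int_0^T\varsigma_t\,dt\ \le\ \E[\mu_TW_T].
\]
Let $T\to\infty$. The first term converges because $g^+\le\bar zc$ and $\Pi>-\infty$, and the next two converge monotonically. Almost surely $W_T\to\E[\xi\mid\F^i_\infty]$ and $\mu_T\to\mu_\tau$. The latter limit is $\F^i_\infty$-measurable, and it is integrable because $\bar z-\mu$ is a positive martingale. Since $\mu_TW_T\le\bar zM$, Fatou's lemma gives $\limsup_T\E[\mu_TW_T]\le\E[\xi\mu_\tau]$. This proves \eqref{eq:single}, and equality requires $\varsigma=0$ almost everywhere.
\end{proof}

\section{Proofs for Section~\ref{sec:opt}}

\subsection{The threshold equation}

For $z,b<\bar z$ put
\[
u(z,b)=Mz+\int_z^{z\vee b}(y-z)\,\psi(y)\,dy .
\]
Let $\mathcal O=\{(z,v):z<\bar z,\ v>Mz\}$. Each $(z,v)\in\mathcal O$ determines a unique $b\in(z,\bar z)$ with $u(z,b)=v$, and $b$ is a $C^1$ function of $(z,v)$. Define
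\[
\delta=b-z,\qquad w=H(z,v)=M-\int_z^b\psi(y)\,dy,\qquad h=w/\delta .
\]
Since $u_z=w$ and $u_b=\delta\psi(b)$, implicit differentiation gives
\begin{equation}\label{eq:H}
H_v=-\frac1\delta,\qquad H_{vv}=\frac1{\delta^3\psi(b)},\qquad H_z+HH_v=\psi(z).
\end{equation}
For a step function $K$ with values in $\{1,\dots,n\}$, consider the equation
\begin{equation}\label{eq:K}
v'(z)=K(z)\,H(z,v(z)).
\end{equation}
Along a solution in $\mathcal O$,
\begin{equation}\label{eq:along}
b'=\frac{(K-1)h}{\psi(b)},\qquad w'=\psi(z)-(K-1)h,\qquad \delta h'=\psi(z)-(K-2)h-\frac{(K-1)h^2}{\psi(b)} .
\end{equation}
Thus \eqref{eq:ode} is equivalent to \eqref{eq:K} with $K\equiv n$ and $v=U$. Where $K=1$, $b$ is constant.

\begin{lemma}\label{lem:inv}
Suppose $K\ge2$, and start \eqref{eq:K} from $(z_0,v_0)\in\mathcal O$ with $w\ge0$ and $h^2\le\psi(z_0)\psi(b)$. Then the solution exists in $\mathcal O$ on $[z_0,\bar z)$, $b$ is increasing, and for $z>z_0$,
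\begin{equation}\label{eq:key}
w>0,\qquad h^2<\psi(z)\,\psi(b).
\end{equation}
\end{lemma}

\begin{proof}
While the solution exists, $w'=\psi-(K-1)w/\delta$ gives $w>0$ for $z>z_0$. So $b$ increases and $0\le v'\le nM$. Next, $v-Mz\ge\psi(z)\delta^2/2$. Hence, on compact sets of $z$, $w\to M$ uniformly as $v-Mz\to0$, and then $(v-Mz)'=Kw-M>0$. The solution therefore cannot leave $\mathcal O$ before $\bar z$.

The function $P(z)=\sqrt{\psi(z)\psi(b(z))}$ is strictly increasing. Fix $z_1>z_0$ and put $P_1=P(z_1)$. On $[z_0,z_1]$, \eqref{eq:along} and $K\ge2$ give
\[
h'\le\frac{P^2-h^2}{\delta\psi(b)}\le\frac{P_1+h}{\delta\psi(b)}\,(P_1-h).
\]
Since $h(z_0)<P_1$, Gronwall's inequality gives $h(z_1)<P_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
An antiderivative $\Psi$ of $\psi$ maps $(-\infty,\bar z)$ increasingly onto $\mathbb R$. Conditions \eqref{eq:init} say that $\Psi(b(\ell))=\Psi(\ell)+M$ and that $\Psi^{-1}$ has average $R$ on $[\Psi(\ell),\Psi(\ell)+M]$. That average increases continuously and strictly from $-\infty$ to $\bar z$ with $\ell$. So $\ell$ is unique and increasing in $R$, and $\ell<R<b(\ell)$. Moreover $w(\ell)=0$ and $U(\ell)=MR$. Lemma~\ref{lem:inv} proves the claims for finite $R$.

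Index solutions by $R$, and let $R'<R$. At $z=\ell_R$ we have $w_{R'}>0=w_R$, so $U_{R'}<U_R$ there. Solutions of one equation cannot cross, so $U_R$ and $b_R$ decrease as $R$ falls. By \eqref{eq:key}, $w\le\delta\psi(b)$, and hence
\[
M=w+\int_z^b\psi\le2\delta\psi(b).
\]
For each $z$, this keeps $\delta$ bounded away from zero as $R\downarrow-\infty$. The limit thus lies in $\mathcal O$, and by bounded convergence it solves the integrated form of \eqref{eq:K}. It satisfies \eqref{eq:key} weakly everywhere, hence strictly by Lemma~\ref{lem:inv}.
\end{proof}

\subsection{The bounding function}

\begin{proof}[Proof of Lemma~\ref{lem:V}]
\emph{Construction.} Replace each $x_i$ by $x_i\vee\ell$. Let $K_x(z)=\#\{i:x_i>z\}$. Let $v_x$ equal $U$ up to $\min_ix_i$, and let it solve \eqref{eq:K} with $K=K_x$ from there to $x_{(2)}$. Since $K_x\ge2$ below $x_{(2)}$, Lemma~\ref{lem:inv} applies. Let $b^*(x)$ be the value of $b$ along $v_x$ at $z=x_{(2)}$, and set
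\[
V(x)=u\bigl(x_{(1)},b^*(x)\bigr).
\]
Both functions are continuous, because solutions depend continuously on the jump points of $K$. Part (i) follows from the construction and the monotonicity of $b$.

For (ii), $V\ge Mx_{(1)}$, with equality exactly when $x_{(1)}\ge b^*$. If $R$ is finite, the curve $v_x$, continued by $u(\cdot,b^*)$, increases strictly from the value $MR$ at $\ell$. So $V\ge MR$, with equality exactly when no score exceeds $\ell$.

For (iii) and (iv), fix $j$ and the other coordinates. Write $s=x_j$ and $F(s)=V(x)$, and put
\[
\hat x=\max_{i\ne j}x_i,\qquad N(z)=\#\{i\ne j:x_i>z\}.
\]
Let $\bar v$ be the curve that starts along $U$ and solves \eqref{eq:K} with $K=N+1$ up to $\hat x$. Denote its associated quantities by $\bar b,\bar w,\bar h$. Lemma~\ref{lem:inv} applies to $\bar v$.

\emph{The leader.} For $s\ge\hat x$ we have $b^*=\bar b(\hat x)$ and $F(s)=u(s,b^*)$. Hence $F$ is $C^1$ there, with $F'(\hat x+)=\bar w(\hat x)$. Its second derivative is $\psi(s)$ below $b^*$, and its slope is $M$ above $b^*$.

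\emph{A follower: derivatives.} Let $\ell\le s\le\hat x$. Let $v^s$ follow $\bar v$ up to $s$ and then solve \eqref{eq:K} with $K=N$. Once $N=1$, the threshold along $v^s$ is constant and equal to $b^*(x)$. Let
\[
I=\{s\in[\ell,\hat x]:b^*(x)>\hat x\}.
\]
This set is relatively open and contains $\hat x$. Off $I$ we have $F(s)=M\hat x$. On $I$, the curve $v^s$ stays in $\mathcal O$ up to $\hat x$, and $F(s)=v^s(\hat x)>M\hat x$.

Take $s\in I\cap(\ell,\hat x)$ that is not a jump point of $N$. Let $\Phi(z;s,v)$ be the flow of \eqref{eq:K} with $K=N$, so that $v^s(z)=\Phi(z;s,\bar v(s))$. By \eqref{eq:H} the flow is $C^2$ in $v$. It satisfies $\Phi_s=-N(s)H(s,v)\Phi_v$, whereas $\bar v'=(N+1)H$. Differentiating twice in $s$, with $H$ and its derivatives evaluated at $(s,\bar v(s))$, gives
\[
p\equiv\partial_sv^s=H\Phi_v,\qquad q\equiv\partial_s^2v^s=H^2\Phi_{vv}+(H_z+HH_v)\Phi_v .
\]
By \eqref{eq:H} and the variational equations for $\Phi_v$ and $\Phi_{vv}$, these functions of $z\in[s,\hat x]$ satisfy
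\begin{equation}\label{eq:pq}
p'=-\frac N\delta\,p,\quad p(s)=\bar w(s),\qquad\quad q'=\frac N\delta\Bigl(\frac{r^2}{\psi(b)}-q\Bigr),\quad q(s)=\psi(s),
\end{equation}
where $r=p/\delta$, and $b,\delta$ are evaluated along $v^s$.

\emph{A follower: the inequality.} On $[s,\hat x)$ we have $N\ge1$ and $b'\ge0$. Therefore
\[
r'=-\frac r\delta\,(N-1+b')\le0 .
\]
Since $r\ge0$ and $\psi(b)$ is nondecreasing, $r^2/\psi(b)$ never exceeds its initial value $\bar h(s)^2/\psi(\bar b(s))$. By \eqref{eq:key}, that value is less than $\psi(s)$.

Now \eqref{eq:pq} expresses $F''(s)=q(\hat x)$ as a weighted average of $\psi(s)$ and the values of $r^2/\psi(b)$. The weight on $\psi(s)$ is $\exp(-\int_s^{\hat x}N/\delta)$. It is at most $(\bar z-\hat x)/(\bar z-s)$, because $\delta<\bar z-z$. Consequently
\begin{equation}\label{eq:slack}
0\le F''(s)\le\psi(s)-\Gamma(x),\qquad\Gamma(x)=\frac{\hat x-s}{\bar z-s}\Bigl(\psi(s)-\frac{\bar h(s)^2}{\psi(\bar b(s))}\Bigr).
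\end{equation}
For $s\le\ell$, read the last fraction as zero. Then $\Gamma$ is continuous and positive on $\{x:x_j<\hat x\}$, and $\Gamma\le\psi(s)$. So \eqref{eq:slack} also holds on intervals where $F$ is constant.

\emph{No kinks.} On $I$,
\[
F'(s)=\bar w(s)\exp\Bigl(-\int_s^{\hat x}N/\delta\Bigr)\in[0,M].
\]
This expression is continuous in $s$, including at the jump points of $N$. It equals $\bar w(\hat x)$ at $s=\hat x$, matching the leader's slope. It vanishes at $s=\ell$ if $\ell\in I$, matching the constant value of $F$ below $\ell$.

Since $F$ is nondecreasing on each component of $I=\{F>M\hat x\}$, every component extends to $\hat x$. So $I$ is an interval. If it has a finite left endpoint $s_0\notin I$, then as $s\downarrow s_0$,
\[
F'(s)=r(\hat x)\,\delta(\hat x)\le\bar h(s)\,\bigl(b^*(x)-\hat x\bigr)\to0 .
\]
Thus $F$ is $C^1$ everywhere, and it is $C^2$ outside a finite set with $0\le F''\le\psi$. This proves (iii).

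The complement of $E_j$ is the union of the open sets $\{x_j<\hat x\}$ and $\{x_j>b^*(x)\}$. On the first, \eqref{eq:slack} holds. On the second, $F''=0$. This proves (iv).
\end{proof}

\subsection{The upper bound}

Consider an incentive-compatible contest with $\Pi>-\infty$. Its scores are continuous $(\F_t)$-martingales with zero covariations. Let $V^k(x)$ be the average of $V(x-y)$ against a smooth probability density supported in $(0,1/k)^n$. Then $V^k$ is smooth with bounded gradient, and $V^k\to V$ uniformly. Since $\psi$ is increasing, Lemma~\ref{lem:V}(iii) gives $\partial_j^2V^k\le\psi(x_j)$. Define
\[
\eta_j(x)=\liminf_{k\to\infty}\bigl[\psi(x_j)-\partial_j^2V^k(x)\bigr]\ge0 .
\]
By Lemma~\ref{lem:V}(iv), $\eta_j>0$ outside $E_j$. It\^o's formula for $V^k$ and Fatou's lemma yield
\[
\E V(\mu_T)\le V(0)+\frac12\sum_j\E\int_0^T\bigl[\psi(\mu^j_t)-\eta_j(\mu_t)\bigr]d\langle\mu^j\rangle_t .
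\]

We next let $T\to\infty$. The function $V$ is bounded above by $V(0)+nM\bar z$ and below by $M\bar z-M\min_i(\bar z-x_i)$. The product $\prod_i(\bar z-\mu^i)$ is a positive local martingale, so
\begin{equation}\label{eq:prod}
\E\bigl[\min_i(\bar z-\mu^i_T)^n\bigr]\le\bar z^{\,n},
\end{equation}
and the same holds at finite stopping times. As $n\ge2$, the variables $V(\mu_T)$ are uniformly integrable. The expected integrals of $\psi$ are finite by Lemma~\ref{lem:single}. Passing to the limit and adding \eqref{eq:single} gives
\begin{equation}\label{eq:gap}
V(0)-\Pi\ \ge\ \E\Bigl[V(\mu_\tau)-\sum_i\xi_i\mu^i_\tau-R\Bigl(M-\sum_i\xi_i\Bigr)\Bigr]+\frac12\sum_j\E\int_0^\tau\eta_j(\mu_t)\,d\langle\mu^j\rangle_t ,
\end{equation}
where the term in $R$ is absent if $R=-\infty$. By Lemma~\ref{lem:V}(ii), the expression in square brackets is nonnegative. Hence $\Pi\le V(0)=U(0\vee\ell)$.

\subsection{Construction of the leader contest}\label{app:attain}

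We use Walsh's Brownian motion with $n$ equally likely rays \citep{BPY}. It is a continuous process $\rho=(\rho^1,\dots,\rho^n)$, started at zero, whose coordinates are nonnegative with at most one positive. It spends zero time at the origin. There is a continuous nondecreasing process $L$, starting at zero and growing only when $\rho=0$, such that each $\nu^i=\rho^i-L/n$ is a martingale and $\sum_i\nu^i$ is a standard Brownian motion. It follows that $d\langle\nu^i\rangle_s=\ind_{\{\rho^i_s>0\}}ds$ and that distinct $\nu^i$ have zero covariation. The role of local time in follow-the-leader policies goes back to \citet{Mandelbaum}.

Assume $\ell<0$. Let $\zeta$ be the first time at which $\max_i\nu^i=b(-L/n)$ or $-L/n=\ell$. It is finite, because until then the Brownian motion $\sum_i\nu^i$ stays below $nb(0)$. Let $\theta(z)=\sigma\beta(\alpha(z))D(z)$, which is locally bounded and locally bounded away from zero. Define the clock
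\[
t(s)=\int_0^{s\wedge\zeta}\theta\bigl(\max_i\nu^i_y\bigr)^{-2}dy+(s-\zeta)^+ ,
\]
let $s(t)$ be its inverse, and use the time-changed filtration. Set
\[
\tau=t(\zeta),\qquad\mu^i_t=\nu^i_{s(t)\wedge\zeta},\qquad m_t=-L_{s(t)\wedge\zeta}/n,\qquad\chi^i_t=\ind_{\{t<\tau,\ \mu^i_t>m_t\}},\qquad a^i_t=\chi^i_t\,\alpha(\mu^i_t).
\]
Adjoin an independent $n$-dimensional Brownian motion $\widetilde B$, and define
\[
dB^i=\chi^i\,\theta(\mu^i)^{-1}d\mu^i+(1-\chi^i)\,d\widetilde B^i .
\]
By L\'evy's characterization, $B$ is an $n$-dimensional Brownian motion. With $dX^i=a^i\,dt+\sigma\,dB^i$, the processes $\mu^i$ solve \eqref{eq:score}. Give every contestant the full filtration. Let $\xi_i=M$ if $\mu^i_\tau=b(m_\tau)$, and $\xi_i=0$ otherwise.

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
If $\ell\ge0$, the upper bound is $U(\ell)=MR$, which is attained by keeping the prize. Let $\ell<0$. We show that the leader contest is incentive compatible and yields $U(0)=\Pi^*$.

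\emph{Continuation values.} With $h(m)=w(m)/(b(m)-m)$, the values \eqref{eq:values} can be written as
\[
W^i=w(m)+\Psi(\mu^i)-\Psi(m)-h(m)\sum_{j\ne i}(\mu^j-m).
\]
They lie in $[0,M]$, and $W^i_0=w(0)$. Also $W^i_\tau=\xi_i$. This is clear after a win. After a cancellation, all scores equal $\ell$ and $w(\ell)=0$.

The floor moves only when all scores equal $m$. The coefficient of $dm$ in $dW^i$ is then $w'(m)-\psi(m)+(n-1)h(m)$, which is zero by \eqref{eq:along}. Since $\psi$ is locally Lipschitz, the It\^o--Tanaka and occupation formulas apply to $\Psi(\mu^i)$. We have $\psi\theta=\sigma\beta(\alpha)$, and \eqref{eq:envelope} gives $\frac12\psi'\theta^2=c(\alpha)$ outside a countable set. Hence
\begin{equation}\label{eq:dW}
dW^i=c(a^i)\,dt+\sigma\beta(a^i)\,dB^i-h(m)\sum_{j\ne i}d\mu^j .
\end{equation}

\emph{Incentives.} Under a deviation $e$, Girsanov's theorem gives $W^i_t-\int_0^tc(e_s)\,ds$ the drift
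\[
c(a^i)+\beta(a^i)(e-a^i)-c(e),
\]
which is nonpositive by \eqref{eq:subgrad}. The process is bounded on $[0,T]$, so it is a supermartingale there. Since $W^i_T\ge\xi_i\ind_{\{\tau\le T\}}$, the payoff \eqref{eq:payoff} is at most $w(0)$. Under obedience the process is a martingale and $W^i_T\to\xi_i$ boundedly, so the payoff equals $w(0)$.

\emph{The designer's payoff.} Along the contest, Taylor's formula for $u(\cdot,b(m))$ gives
\[
V(\mu)=U(m)+\sum_i\Bigl[w(m)(\mu^i-m)+\int_m^{\mu^i}(\mu^i-y)\psi(y)\,dy\Bigr].
\]
At a tie, the coefficient of $dm$ is $U'(m)-nw(m)=0$. So $V(\mu)$ has drift $\frac12\sum_iv^i$, where $v^i=\sigma^2\beta(a^i)^2D(\mu^i)$. By \eqref{eq:dW}, $\mu^iW^i$ has drift $\mu^ic(a^i)+v^i$. The choice of $\alpha$ gives $g(a^i)=\mu^ic(a^i)+v^i/2$. Therefore, with $J=V(\mu)-\sum_i\mu^iW^i$, the process
\[
J_t+\sum_i\int_0^tg(a^i_s)\,ds
\]
is a local martingale starting at $U(0)$. Moreover $J_\tau=0$ after a win and $J_\tau=MR$ after a cancellation.

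If $R$ is finite, the scores stay in $[\ell,b(0)]$, and before $\tau$ their total quadratic variation grows at a rate bounded away from zero. So $\E\tau<\infty$ and $J$ is bounded. Optional stopping gives $\Pi=U(0)$.

If $R=-\infty$, apply the same argument up to $\tau_k=\tau\wedge\inf\{t:m_t=-k\}$. On $\{\tau_k<\tau\}$ all scores equal $-k$, so $|J_{\tau_k}|=O(k)$. By \eqref{eq:prod}, this event has probability at most $(\bar z/(\bar z+k))^n$. Hence $\E J_{\tau_k}\to0$. The positive part of $g(a^i)$ is integrable, being at most $\bar zc(a^i)$. Monotone convergence for the positive and negative parts now gives $\Pi=U(0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
In an optimal contest $\Pi=V(0)$. So both terms on the right of \eqref{eq:gap} vanish, and \eqref{eq:single} holds with equality for every contestant.

The density of $\langle\mu^j\rangle$ is positive whenever $a^j>0$. Hence $\mu_t\in E_j$ at almost every time at which $j$ works. For $i\ne j$, the occupation formula gives $\int\ind_{\{\mu^i=\mu^j\}}\,d\langle\mu^i-\mu^j\rangle=0$, and $\langle\mu^i-\mu^j\rangle=\langle\mu^i\rangle+\langle\mu^j\rangle$. So $j$ almost never works while tied. The claim about his effort is the equality condition in Lemma~\ref{lem:single}. This proves (i).

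The first term in \eqref{eq:gap} vanishes only if
\[
V(\mu_\tau)=M\max\{R,\mu_{(1),\tau}\}=\sum_i\xi_i\mu^i_\tau+R\Bigl(M-\sum_i\xi_i\Bigr).
\]
By Lemma~\ref{lem:V}, either the highest score is at least $b^*(\mu_\tau)$, which exceeds $R$ and every other score, or all scores are at most $\ell<R$. The second equality then determines the awards as in (ii).
\end{proof}

\section{Proofs for Sections~\ref{sec:rent} and~\ref{sec:ext}}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Here $\psi(z)=\kappa/(\bar z-z)$, so $\bar z-b=(\bar z-z)e^{-(M-w)/\kappa}$. In the variable $s=-\log(\bar z-z)$, the equation for $w$ in \eqref{eq:along} becomes autonomous:
\[
\frac{dw}{ds}=\kappa-\frac{(n-1)\,w}{1-e^{-(M-w)/\kappa}} .
\]
The right side decreases strictly from $\kappa$ to $-\infty$ on $[0,M)$. It has a unique zero $w^*$, and the solution started at $w=0$ converges to it. As $R\to-\infty$ the starting point $-\log(\bar z-\ell)$ tends to $-\infty$, so $w\equiv w^*$ in the limit. By \eqref{eq:wstar}, $\kappa b(0)=\bar z(n-1)w^*$, and
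\[
\Pi^*=\int_0^{b(0)}\frac{\kappa y}{\bar z-y}\,dy=\bar z(M-w^*)-\kappa b(0)=\bar z(M-nw^*).
\]
With binary effort, $\lambda^i=1-c\mu^i$ satisfies $d\lambda^i=-(2/\sigma)\lambda^ia^i\,dB^i$, so $\lambda^i=\exp(-2Q^i/\sigma^2)$. Thus $\Psi(\mu^i)-\Psi(\mu^j)=c(Q^i-Q^j)$. The leader wins when this difference reaches $M-w^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
With $\lambda^i$ as above, $\frac12\psi(\mu^i)\,d\langle\mu^i\rangle=\lambda^i\,dt$ before $\tau$. Let $Y=\min\{1,\lambda^1_\tau,\dots,\lambda^n_\tau\}$. Multiplying \eqref{eq:single} by $c$ and summing gives
\[
S\ \ge\ \E\Bigl[M-\sum_i\xi_i+\sum_i\xi_i\lambda^i_\tau\Bigr]+c\sum_i\E\int_0^\tau\lambda^i_t\,dt\ \ge\ M\,\E Y+c\,\E\int_0^\tau\lambda^1_t\,dt .
\]
In particular $S>0$. Put $T=2S/c$. Since $\lambda^1$ is a positive martingale, $\E[\lambda^1_t\ind_{\{\tau>t\}}]$ is nonincreasing in $t$. Its integral is at most $S/c$, so its value at $T$ is at most $1/2$. Hence $\E[\lambda^1_T\ind_{\{\tau\le T\}}]\ge1/2$. On $\{\tau\le T\}$ we have $1/Y\le1+\sum_j1/\lambda^j_T$, so the Cauchy--Schwarz inequality gives
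\[
\frac14\ \le\ \E Y\cdot\E\Bigl[(\lambda^1_T)^2\Bigl(1+\sum_j\frac1{\lambda^j_T}\Bigr)\Bigr].
\]
Each of the $n+1$ terms is a stopped exponential martingale times $e^{r(\tau\wedge T)}$, with $r\in\{0,4/\sigma^2,8/\sigma^2\}$. The last expectation is thus at most $(n+1)e^{8T/\sigma^2}$. Combining this with $S\ge M\,\E Y$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eps}]
The right side of \eqref{eq:eps} increases from $c\varepsilon<M$ to infinity as $\Delta_\varepsilon$ rises from $\varepsilon$, so the root is unique. Under obedience the incumbents' spells are independent and identically distributed, with finite mean and a positive probability of a win. There are therefore finitely many of them.

Put $w_\varepsilon=M-c\Delta_\varepsilon>0$. At balance $y$, assign the incumbent the value $w_\varepsilon+cy$, and assign each other contestant
\[
O(y)=w_\varepsilon\,\frac{e^{-\gamma y}-e^{-\gamma\Delta_\varepsilon}}{e^{-\gamma\varepsilon}-e^{-\gamma\Delta_\varepsilon}} .
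\]
By \eqref{eq:eps}, $O(0)=w_\varepsilon+c\varepsilon/(n-1)$. All values therefore lie in $[0,M]$, and at a win they equal the awards. At a handover the outgoing incumbent keeps the value $w_\varepsilon=O(\varepsilon)$. Each other contestant moves from $O(0)$ to $w_\varepsilon+c\varepsilon$ with probability $1/(n-1)$, and to $w_\varepsilon$ otherwise. This jump has mean zero, also after a deviation.

Within a spell, $O$ is a martingale driven by the incumbent's noise, because $\gamma=2/\sigma^2$. The incumbent's value has differential $c\,dt+c\sigma\,dB^i$. The supermartingale argument following \eqref{eq:dW} now proves incentive compatibility.

Total rent is $nw_\varepsilon+c\varepsilon$, so expected total effort is $(M-nw_\varepsilon-c\varepsilon)/c$. As $\varepsilon\downarrow0$, \eqref{eq:eps} shows that every limit point of $w_\varepsilon$ solves \eqref{eq:wstar}. Hence $w_\varepsilon\to w^*$.
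\end{proof}

\end{document}
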